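\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\indi}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Stable super-Brownian motion at all times:\\ Minkowski content, and packing measure\\ in the critical dimension}
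\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the packing measure of the support of super-Brownian motion with $\gamma$-stable branching in the critical dimension $d=\frac{2}{\gamma-1}$. For a gauge $r^dg(\log 1/r)$ with $g$ non-decreasing, it is zero or infinite according as $\int^\infty g(u)u^{-1-d/2}\,\dd u$ converges or diverges, simultaneously at all times before extinction. For $\gamma=2$, this settles the planar case left open by Le~Gall, Perkins and Taylor in 1995. The proof goes through a dichotomy valid in every dimension. Almost surely, for all $t>0$, the measure $X_{t-}$ is absolutely continuous if $d<\frac2{\gamma-1}$, as conjectured by Balança and Mytnik, and it is the Minkowski content of $\supp X_t$ otherwise.
\end{abstract}

\section{Introduction and main results}

Fix $d\geq1$ and $\gamma\in(1,2]$, and write $\beta=\gamma-1$. Super-Brownian motion with $\gamma$-stable branching is the Markov process $X$, with values in the space $M_f(\R^d)$ of finite measures, such that $\E_\mu[e^{-X_t(k)}]=e^{-\mu(U_tk)}$, where $u(t)=U_tk$ solves
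\begin{equation}\label{eq:pde}
 \partial_t u=\Delta u-u^\gamma,\qquad u(0)=k\geq0 .
\end{equation}
We work with a càdlàg version started from $\mu\in M_f(\R^d)$, and we set $S_t=\supp X_t$. The Lebesgue measure of a set $A$ is denoted by $|A|$, and $A^r=\{y:\dist(y,A)<r\}$.

The \emph{critical dimension} $d=2/\beta$ separates two regimes. At a fixed time, $X_t$ has a density if $d<2/\beta$ and is singular otherwise (Fleischmann \cite{Fl}). Balança and Mytnik \cite{BM} studied all times at once. For $\gamma<2$ and $d\geq 2/\beta$, they proved that $S_t$ has dimension $2/\beta$ at every time before extinction. They also showed that the local mass is very irregular: in every dimension, points of arbitrarily small Hölder exponent appear at exceptional times. They conjectured that when $d<2/\beta$ a density nevertheless exists at all times other than the jump times.

Beyond dimensions, one wants the exact size of $S_t$. When $\gamma=2$, its exact Hausdorff gauge was found by Perkins \cite{P89} and Dawson and Perkins \cite{DP} for $d\geq3$, and by Le~Gall and Perkins \cite{LP} in the plane. Le~Gall, Perkins and Taylor \cite{LPT} obtained an integral test for its packing measure when $d\geq 3$. Their results for $d=2$ were incomplete, and we know of no later solution. Packing measures have since been studied for the range in supercritical dimensions \cite{Du09} and for the level sets of stable trees \cite{Du10}. The critical dimension is harder because the mass of a small ball is then made of relatives of all ages, not just of recent ones.

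Let us recall the definition of packing measure \cite{TT}. Given a positive function $\phi$, let $P^\phi_\varepsilon(A)$ be the supremum of $\sum_i\phi(r_i)$ over all families of disjoint closed balls with centres in $A$ and radii $r_i\leq\varepsilon$. Set $P_0^\phi(A)=\lim_{\varepsilon\downarrow0}P^\phi_\varepsilon(A)$. Then $\Pc^\phi(A)$ is the infimum of $\sum_iP^\phi_0(A_i)$ over all countable covers $(A_i)$ of $A$. Our first result solves the packing problem in the critical dimension, for every branching index and uniformly in time.

\begin{theorem}\label{th:packing}
Suppose $d\geq2$, $\gamma=1+\frac2d$ and $\mu\in M_f(\R^d)$. Then, $\Pr_\mu$-a.s., the following holds for every $t>0$, every open set $V$ with $X_t(V)>0$ and every non-decreasing $g:(0,\infty)\to(0,\infty)$. With $\phi(r)=r^dg(\log 1/r)$,
\[
 \Pc^\phi(S_t\cap V)=
 \begin{cases}
 0&\text{if }\ \int_1^\infty g(u)\,u^{-1-d/2}\,\dd u<\infty,\\[2pt]
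 \infty&\text{if }\ \int_1^\infty g(u)\,u^{-1-d/2}\,\dd u=\infty .
 \end{cases}
\]
\end{theorem}

\begin{remark}
Take $d=\gamma=2$. The gauge $r^2\log(1/r)(\log\log 1/r)^{-a}$ gives packing measure zero if $a>1$ and infinite packing measure if $a\leq1$. The test is the same as the one found by Le~Gall and Taylor \cite{LT} for the path of planar Brownian motion. In each critical dimension, the theorem rules out an exact packing gauge for which $\phi(r)/r^d$ is monotone. We do not treat gauges without this monotonicity.
\end{remark}

Packing measure therefore does not recover $X_t$ from its support. Our second result shows that Minkowski content does, in every singular dimension, and that a density exists in all the other dimensions. Define
\begin{equation}\label{eq:kappa}
 \kappa(r)=\kappa_0\,r^{d-2/\beta}\quad\text{if } d>\tfrac2\beta,
 \qquad
 \kappa(r)=\biggl(\frac{\pi d\,\gamma^{d/2}}{\log 1/r}\biggr)^{d/2}\quad\text{if } d=\tfrac2\beta,
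\end{equation}
where $\kappa_0=\kappa_0(d,\gamma)>0$ is the constant of Lemma~\ref{lem:pde}.

\begin{theorem}\label{th:dicho}
Suppose $\gamma\in(1,2]$ and $\mu\in M_f(\R^d)$. Then, $\Pr_\mu$-a.s., the following holds for every $t>0$.
\begin{enumerate}[(a)]
\item If $d<\frac2\beta$, the measure $X_{t-}$ is absolutely continuous. Hence $X_t$ has a density if and only if $t$ is not a jump time of $X$.
\item If $d\geq\frac2\beta$, then, for the weak topology on $M_f(\R^d)$,
\[
 \frac{1}{\kappa(r)}\,\indi_{S_t^r}(y)\,\dd y\ \longrightarrow\ X_{t-}\qquad\text{as }r\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) proves the conjecture of \cite{BM}; the case $\gamma=2$, $d=1$ is classical (see \cite{P02}). Part (b) was known for $\gamma=2$ and $d\geq3$, at a fixed time by Tribe \cite{Tr} and at all times by Perkins \cite{P94}. At a fixed time, Kallenberg \cite{Ka} treated $\gamma=d=2$, and He \cite{He} treated $\gamma<2$, $d>2/\beta$. To our knowledge, the critical case with $\gamma<2$ is new even at a fixed time.
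\end{remark}

\begin{remark}
By (b), when $d\geq2/\beta$ the support is Lebesgue-null at all times, which in the critical case does not follow from its dimension. Moreover, $S_t$ determines $X_t$ at every time except the jump times, where it determines $X_t$ minus the new atom. In the plane, with $\gamma=2$, the normalisation is $\kappa(r)=4\pi/\log(1/r)$.
\end{remark}

As in \cite{P89,P94}, we view the population as a Poisson sum of young clusters and apply large deviation bounds on a fine grid of times. When $\gamma<2$, an excess of mass is only polynomially unlikely, and this is what creates the singularities of \cite{BM}. Such deviations cannot be summed over the grid, and we never estimate them. To show that a bad set carries little mass, we bound from \emph{below} the mass of its complement, one scale after another, and then use only that the total mass has left limits. For Theorem~\ref{th:packing}, the bad set is the vicinity of the holes of $S_t$. Since it carries little mass, balls can be placed next to holes of very different sizes without overlapping.

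Section~\ref{sec:prelim} collects the tools. Theorem~\ref{th:dicho} is proved in Section~\ref{sec:dicho} and Theorem~\ref{th:packing} in Section~\ref{sec:packing}. Appendix~\ref{sec:app} contains the estimates on equation \eqref{eq:pde}.

\section{Notations and preliminary properties}\label{sec:prelim}

We write $\bk\nu$ for the total mass of a measure $\nu$, $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for the heat kernel and $P_t$ for the heat semigroup. For $k$ with values in $[0,\infty]$, $U_tk$ is defined by monotone limits. The operators $U_t$ commute with translations and satisfy
\begin{equation}\label{eq:scaling}
 U_t\bigl(\lambda^{2/\beta}k(\lambda\,\cdot)\bigr)=\lambda^{2/\beta}\,(U_{\lambda^2t}k)(\lambda\,\cdot),\qquad\lambda>0 .
\end{equation}

\subsection{Clusters}

We use the Lévy snake construction of $X$ \cite{DL02,DL05}, with the spatial motion normalised to have generator $\Delta$. Let $(\Fc_s)$ be the filtration of the spatial trees cut at level $s$. Let $\N_x$ be the excursion measure and $(\Xc_a)_{a>0}$ the associated measure-valued path, which we call a \emph{cluster} with root $x$. The following facts are standard.

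\begin{enumerate}[(P1)]
\item For each fixed $s\geq0$, we have $X_{s+a}=\sum_i\Xc^i_a$ for all $a>0$. Given $\Fc_s$, the pairs $(x_i,\Xc^i)$ are the atoms of a Poisson measure with intensity $X_s(\dd x)\,\N_x(\dd\Xc)$. We call them the clusters \emph{born at time $s$}.

\item For $k\geq0$ and $a>0$,
\[
 \N_x[1-e^{-\Xc_a(k)}]=U_ak(x),\quad \N_x[\Xc_a(k)]=P_ak(x),\quad \N_x(\Xc_a\neq0)=(\beta a)^{-1/\beta}.
\]
A cluster that vanishes at some age vanishes at all later ages.

\item Let $\varrho_\theta$ be the largest distance from the root to a point of $\bigcup_{0<a\leq\theta}\supp\Xc_a$. Then
\[
 \N_x(\varrho_\theta>R)\leq CR^{-2/\beta}e^{-cR^2/\theta},\qquad R,\theta>0 .
\]
See \cite{DIP,DV}. The reason is that a non-negative solution of \eqref{eq:pde} in $B(0,R)$ with zero initial value is subcaloric and lies below the supersolution $CR^{2/\beta}(R^2-|x|^2)^{-2/\beta}$.

\item The total mass $\bk{X_s}$ is a non-negative martingale. If $\gamma=2$, $X$ is continuous. If $\gamma<2$, its jumps have the form $m\delta_x$, with compensator $c\,\dd t\,X_{t-}(\dd x)\,m^{-1-\gamma}\dd m$ \cite{Da,FMW}. In particular, jumps occur only at points of $\supp X_{t-}$, so a.s.\ $S_t=\supp X_{t-}$ for all $t>0$.
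\end{enumerate}

We will often use the elementary inequality
\begin{equation}\label{eq:elem}
 x\,\indi_{\{x>1\}}\leq e\,(x-1+e^{-x}),\qquad x\geq0 .
\end{equation}
For a constant $\lambda$, equation \eqref{eq:pde} gives $\lambda-U_\theta\lambda\leq\theta\lambda^\gamma$. Taking $\lambda=\theta^{-1/2}$ and using (P2), we obtain
\begin{equation}\label{eq:heavy}
 \N_x\bigl[\bk{\Xc_\theta}\,\indi_{\{\bk{\Xc_\theta}>\theta^{1/2}\}}\bigr]\leq e\,\theta^{1-\beta/2}\leq e\,\theta^{1/2},\qquad\theta\leq1 .
\end{equation}

From now on, we fix an integer $L\geq1$. It suffices to prove the theorems for $t\in[1/L,L]$ on the event $\Omega_L=\{\sup_s\bk{X_s}\leq L\}$. \emph{Almost sure statements below are understood on $\Omega_L$ and for $t$ in this interval.} The constants $c,C>0$ depend only on $d$, $\gamma$ and $L$. Set
\[
 \delta_j=2^{-j},\qquad R_j=j\,\delta_j^{1/2},\qquad t_j=\bigl(\lfloor 2^jt\rfloor-1\bigr)\delta_j .
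\]
Thus $\delta_j\leq t-t_j<2\delta_j$, and $X_{t_j}\to X_{t-}$. All the times $t_i$, $i\leq j$, are determined by the dyadic interval of length $\delta_j$ containing $t$. We say that a cluster is \emph{$j$-confined} if $\varrho_{2\delta_j}\leq R_j$.

\begin{lemma}\label{lem:confined}
Almost surely, for all large $j$ and all $s\in\delta_j\Z\cap[0,L]$, every cluster born at time $s$ is $j$-confined. Consequently, for all $t\in[s,s+\delta_j]$,
\begin{equation}\label{eq:sandwich}
 S_t^r\subset S_s^{\,r+R_j}\quad(r>0),\qquad S_{s+\delta_j}^{\,r-2R_j}\subset S_t^r\quad(r>2R_j).
\end{equation}
\end{lemma}

\begin{proof}
By (P1) and (P3), the first assertion fails at level $j$ with probability at most $C2^jR_j^{-2/\beta}e^{-cj^2}$, which is summable. The roots of the clusters belong to $S_s$, which gives the first inclusion. A cluster that is alive at time $s+\delta_j$ is alive throughout $(s,s+\delta_j]$ and stays within distance $R_j$ of its root. This gives the second one.
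\end{proof}

\subsection{Deviations of Poisson functionals}

Let $Z=\sum_ic_i$ be a sum over the atoms of a Poisson measure, with $0\leq c_i\leq b$ and $\E Z\leq m$. Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
 \Pr\bigl(|Z-\E Z|\geq x\bigr)\leq2\exp\Bigl(-\frac{x^2}{2b(m+x)}\Bigr).
\end{equation}
We also need a lower deviation bound for the volume of a union. Inequalities of this kind are well known \cite{Ja,BLM,GL}, and the proof below follows Janson's method.

\begin{lemma}\label{lem:cover}
Let $(a_i)$ be the atoms of a Poisson measure with finite intensity $n$, on a space of functions $a:\R^d\to[0,\infty]$ satisfying $\int(1-e^{-a(y)})\,\dd y\leq b$. Set $Z=\int(1-e^{-\sum_ia_i(y)})\,\dd y$. If $\E Z\leq m$, then
\[
 \Pr(Z\leq\E Z-x)\leq\exp\Bigl(-\frac{x^2}{2bm}\Bigr),\qquad x>0 .
\]
\end{lemma}

\begin{proof}
Give the atoms independent uniform marks $\tau_i\in[0,1]$, and let $Y_\tau(y)=\exp(-\sum_{\tau_l<\tau}a_l(y))$. By telescoping, $Z=\sum_i\int(1-e^{-a_i(y)})Y_{\tau_i}(y)\,\dd y$. Adding an atom increases $Z$ by at most $b$. For $\lambda>0$, both $Y_\tau(y)$ and $e^{-\lambda Z}$ are decreasing functions of the Poisson measure. Mecke's formula and Harris' inequality \cite{LaP} therefore give
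\begin{align*}
 \E[Ze^{-\lambda Z}]
 &\geq e^{-\lambda b}\int n(\dd a)\int_0^1\dd\tau\int\dd y\,(1-e^{-a(y)})\,\E[Y_\tau(y)e^{-\lambda Z}]\\
 &\geq e^{-\lambda b}\,\E[Z]\,\E[e^{-\lambda Z}].
\end{align*}
Integrating in $\lambda$ yields $\log\E[e^{-\lambda Z}]\leq-\lambda\E Z+\lambda^2bm/2$. Apply Markov's inequality with $\lambda=x/(bm)$.
\end{proof}

The lemma will be applied to the functional
\[
 \Lambda(k,\nu)=\int\Bigl(1-\exp\Bigl\{-\int k(x-y)\,\nu(\dd x)\Bigr\}\Bigr)\dd y ,\qquad k\geq0,\ \nu\in M_f(\R^d).
\]
It is increasing and subadditive in $\nu$, and it satisfies
\begin{gather}
 |\Lambda(k,\nu)-\Lambda(k',\nu)|\leq\|k-k'\|_1\bk\nu,\label{eq:lip}\\
 \E[\Lambda(k,X_{s+\theta})\mid\Fc_s]=\Lambda(U_\theta k,X_s).\label{eq:condmean}
\end{gather}
By concavity of $1-e^{-x}$, the quantity $\lambda^{-1}\Lambda(\lambda p_a,\nu)$ is non-decreasing in $a$ and non-increasing in $\lambda$. Finally, $\Lambda(k,\nu)=|(\supp\nu)^r|$ when $k=\infty\cdot\indi_{B(0,r)}$.

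\subsection{Hitting probabilities and light cubes}

Let $w_r(t,x)=\N_x\bigl(\Xc_t(B(0,r))>0\bigr)$, so that $w_r(t)=U_t(\infty\cdot\indi_{B(0,r)})$. Put $w=w_1$ and $M(t)=\|w(t)\|_1$. By \eqref{eq:scaling},
\begin{equation}\label{eq:wscale}
 w_r(t,x)=r^{-2/\beta}w(t/r^2,x/r),\qquad\|w_r(t)\|_1=r^{d-2/\beta}M(t/r^2).
\end{equation}
Let $\Dc_n$ be the family of dyadic cubes of side $\delta_n$. For $Q\in\Dc_n$, set $Q^*=Q^{9\sqrt d\,\delta_n}$. We call $Q$ \emph{light} for a measure $\nu$ if $\nu(Q)\leq|Q|$.

\begin{lemma}\label{lem:pde}
Suppose $d\geq2/\beta$.
\begin{enumerate}[(i)]
\item As $t\to\infty$, $\|w(t)-M(t)p_t\|_1=o(M(t))$. If $d>2/\beta$, then $M(t)$ has a limit $\kappa_0>0$. If $d=2/\beta$, then $M(t)\sim(2\pi d\,\gamma^{d/2}/\log t)^{d/2}$.
\item If $d=2/\beta$, then for all $x\in\R^d$ and $\theta\geq4\delta_n^2$,
\[
 \N_x\Bigl[\sum_{Q\in\Dc_n}\Xc_\theta(Q^*)\,\indi_{\{Q\text{ is light for }\Xc_\theta\}}\Bigr]\leq C\bigl(\log(\theta/\delta_n^2)\bigr)^{-3/2}.
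\]
\end{enumerate}
\end{lemma}

The large time behaviour in (i) is classical for equation \eqref{eq:pde} \cite{GV,GKS}. We prove both parts together in Appendix~\ref{sec:app}. The important point in (ii) is that the exponent is larger than one.

\section{Proof of Theorem~\ref{th:dicho}: density and Minkowski content}\label{sec:dicho}

\subsection{The mass of thick regions}

Both parts of the theorem rely on the fact that little mass lies where the smoothed density is very large. We start with one step of the argument.

\begin{lemma}\label{lem:step}
Let $s\geq0$ and let $k\geq0$ be integrable. If $\theta$ is smaller than a constant depending only on $L$, then on $\{\bk{X_s}\leq L\}$,
\[
 \Pr_\mu\Bigl(\Lambda(k,X_{s+\theta})<\Lambda(U_\theta k,X_s)-\theta^{1/5}\|k\|_1\Bigm|\Fc_s\Bigr)\leq\exp\bigl(-c\,\theta^{-1/10}\bigr).
\]
\end{lemma}

\begin{proof}
Let $X'$ be the sum of those $\Xc^i_\theta$, among the clusters born at time $s$, whose mass is at most $\theta^{1/2}$. Put $Z=\Lambda(k,X')\leq\Lambda(k,X_{s+\theta})$. By subadditivity, \eqref{eq:heavy} and \eqref{eq:condmean},
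\[
 \E[Z\mid\Fc_s]\geq\Lambda(U_\theta k,X_s)-eL\,\theta^{1/2}\|k\|_1 .
\]
For small $\theta$, we have $eL\theta^{1/2}\leq\frac12\theta^{1/5}$. Apply Lemma~\ref{lem:cover} with $b=\theta^{1/2}\|k\|_1$, $m=L\|k\|_1$ and $x=\frac12\theta^{1/5}\|k\|_1$.
\end{proof}

For $\lambda>0$, define
\[
 \Theta_j(t,\lambda)=\bk{X_{t_j}}-\frac1\lambda\Lambda(\lambda p_{\delta_j},X_{t_j}),
 \qquad
 \eta_j(\lambda)=\lambda^\beta\sum_{i=0}^j\delta_i^{\,1-d\beta/2}.
\]
With $f_j=X_{t_j}*p_{\delta_j}$, we have $\Theta_j(t,\lambda)=\lambda^{-1}\int(\lambda f_j-1+e^{-\lambda f_j})\,\dd y$. Hence $\Theta_j$ is non-decreasing in $\lambda$, and by \eqref{eq:elem},
\begin{equation}\label{eq:theta}
 \frac1e\int f_j\,\indi_{\{f_j>1/\lambda\}}\,\dd y\leq\Theta_j(t,\lambda)\leq\frac\lambda2\int f_j^2\,\dd y\leq C\lambda\,\delta_j^{-d/2}.
\end{equation}

\begin{proposition}\label{prop:thick}
Almost surely, for every $t$, $\Theta_j(t,\lambda)\to0$ whenever $j\to\infty$ and $\eta_j(\lambda)\to0$.
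\end{proposition}

\begin{proof}
Since $\eta_j(\lambda)\geq\lambda^\beta$, we have $\lambda\to0$. By monotonicity, we may assume that $\lambda=2^{-l}$ with $l$ an integer.

For each $t$ and $i$, the difference $\theta=t_{i+1}-t_i$ equals $\delta_{i+1}$ or $\delta_i$. Apply Lemma~\ref{lem:step} with $s=t_i$ and $k=2^{-l}p_{\delta_{i+1}}$, for all $0\leq l\leq d(i+1)$ and all possible pairs $(t_i,t_{i+1})$. There are at most $C(i+1)2^i$ choices. By the Borel--Cantelli lemma, a.s.\ for all large $i$, all $t$ and all these $l$,
\[
 \Lambda(k,X_{t_{i+1}})\geq\Lambda(U_\theta k,X_{t_i})-\lambda\delta_i^{1/5}.
\]
Moreover, $P_\theta k=\lambda p_{\theta+\delta_{i+1}}$ with $\theta+\delta_{i+1}\geq\delta_i$, and
\[
 \|P_\theta k-U_\theta k\|_1=\int_0^\theta\!\!\int(U_ak)^\gamma\,\dd y\,\dd a\leq\theta\,\|k\|_\infty^\beta\|k\|_1\leq C\lambda^{\gamma}\delta_i^{\,1-d\beta/2}.
\]
Using \eqref{eq:lip} and the monotonicity of $\Lambda(\lambda p_a,\cdot)$ in $a$, we get
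\begin{equation}\label{eq:chain}
 \frac1\lambda\Lambda(\lambda p_{\delta_{i+1}},X_{t_{i+1}})\geq\frac1\lambda\Lambda(\lambda p_{\delta_i},X_{t_i})-C\lambda^\beta\delta_i^{\,1-d\beta/2}-\delta_i^{1/5}.
\end{equation}

Let $i_0=\lfloor l/d\rfloor$, which tends to infinity. If $j\leq i_0$, then \eqref{eq:theta} gives $\Theta_j(t,\lambda)\leq C2^{-l/2}$. If $j>i_0$, then \eqref{eq:chain} applies to every $i\in[i_0,j)$, and summation gives
\[
 \Theta_j(t,\lambda)\leq C2^{-l/2}+\bigl|\bk{X_{t_j}}-\bk{X_{t_{i_0}}}\bigr|+C\eta_j(\lambda)+C\delta_{i_0}^{1/5}.
\]
The second term tends to zero because both masses tend to $\bk{X_{t-}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dicho}(a)]
If $d<2/\beta$, then $\eta_j(\lambda)\leq C\lambda^\beta$ for all $j$. Hence $\limsup_j\Theta_j(t,\lambda)\to0$ as $\lambda\to0$. The measures $f_j(y)\,\dd y$ conver weakly to $X_{t-}$. By \eqref{eq:theta}, every open set $O$ satisfies
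\[
 X_{t-}(O)\leq\liminf_j\int_Of_j\,\dd y\leq\frac{|O|}\lambda+e\limsup_j\Theta_j(t,\lambda).
\]
Cover a Lebesgue-null set by open sets of arbitrarily small volume, and then let $\lambda\to0$. This shows that $X_{t-}$ is absolutely continuous. The last assertion follows from (P4).
\end{proof}

\subsection{Neighbourhoods of the support}

In the rest of the paper, $d\geq2/\beta$.

\begin{lemma}\label{lem:sausage}
Let $s\geq0$, $j\geq1$, $\theta\in(0,2\delta_j]$ and $r\in(0,R_j]$. Put $\bar w=\|w_r(\theta)\|_1$, and let $D\subset\R^d$ be an $\Fc_s$-measurable random set. On $\{\bk{X_s}\leq L\}$, there is an exceptional event of conditional probability at most $3\exp\bigl(-c\,\bar w/(j^2R_j^d)\bigr)$ outside which the following holds. If all the clusters born at time $s$ are $j$-confined, then
\begin{align}
 |S^r_{s+\theta}\cap D|&\leq\bar w\,\bigl(X_s(D^{2R_j})+1/j\bigr),\label{eq:up}\\
 |S^r_{s+\theta}|&\geq\Lambda(w_r(\theta),X_s)-\bar w/j-Ce^{-cj^2}.\label{eq:low}
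\end{align}
\end{lemma}

\begin{proof}
The set $S^r_{s+\theta}$ is the union of the sets $A_i=(\supp\Xc^i_\theta)^r$. If the $i$-th cluster is $j$-confined, then $A_i\subset B(x_i,2R_j)$, so $|A_i|\leq b:=CR_j^d$. Also, $\N_x[|(\supp\Xc_\theta)^r|]=\bar w$ for every $x$.

For \eqref{eq:up}, apply \eqref{eq:bernstein} with $m=L\bar w$ and $x=\bar w/j$ to the sum of the $|A_i|$ over the $j$-confined clusters with $x_i\in D^{2R_j}$. The conditional mean of this sum is at most $\bar wX_s(D^{2R_j})$.

For \eqref{eq:low}, let $Z$ be the volume of the union of the $A_i$ over the $j$-confined clusters. By (P3), the other clusters contribute in conditional mean at most
\[
 CL\,\N_0\bigl[\varrho_{2\delta_j}^d\,\indi_{\{\varrho_{2\delta_j}>R_j\}}\bigr]\leq Ce^{-cj^2}.
\]
Hence, by \eqref{eq:condmean}, $\E[Z\mid\Fc_s]\geq\Lambda(w_r(\theta),X_s)-Ce^{-cj^2}$. Apply Lemma~\ref{lem:cover} with the same $b$, $m$ and $x$.
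\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dicho}(b)]
The sets $S_t^r$ are monotone in $r$, and $\kappa(1/q)\sim\kappa(1/(q+1))$. We may therefore restrict to $r=1/q$ with $q$ an integer. We attach to $r$ a fine level $N=\lceil4\log_2(1/r)\rceil$, for which $R_N=o(r)$, and a coarse level $j\leq N$ defined by
\[
 j=\bigl\lfloor\sqrt{\log 1/r}\bigr\rfloor\quad\text{if }d=2/\beta,
 \qquad
 j=\bigl\lfloor(2-1/d)\log_2(1/r)\bigr\rfloor\quad\text{if }d>2/\beta .
\]
In both cases $\delta_j/r^2\to\infty$, and in the first one $\log(\delta_j/r^2)\sim2\log(1/r)$. Lemma~\ref{lem:pde}(i) and \eqref{eq:wscale} then give
\begin{equation}\label{eq:kernel}
 \|w_{r'}(\theta)-\kappa(r)p_\theta\|_1=o(\kappa(r)),
\end{equation}
uniformly in $\theta\in[\delta_j,2\delta_j]$ and $|r'-r|\leq2R_N$. We also have
\begin{equation}\label{eq:choices}
 \eta_j(\kappa(r))\to0,\qquad e^{-cj^2}=o(\kappa(r)),\qquad\frac{\kappa(r)}{j^2R_j^d\log(1/r)}\to\infty .
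\end{equation}
Indeed, if $d=2/\beta$, then $\kappa(r)\asymp j^{-d}$, $\log(1/r)\asymp j^2$ and $\eta_j(\kappa(r))\asymp1/j$, while $R_j$ decays exponentially in $j$. If $d>2/\beta$, then $j\asymp\log(1/r)$, $\eta_j(\kappa(r))\asymp(r^2/\delta_j)^{d\beta/2-1}$ and $\kappa(r)/R_j^d\asymp j^{-d}r^{1/2-2/\beta}$.

Let $\mathcal C$ be the countable family of complements of finite unions of open balls with rational centres and radii, and fix $F\in\mathcal C$. Given $t$, let $[s,s+\delta_N)$ be the dyadic interval of length $\delta_N$ containing it. Both $s-t_j$ and $s+\delta_N-t_j$ belong to $[\delta_j,2\delta_j]$. Starting from time $t_j$, we apply \eqref{eq:up} at time $s$ with radius $r+R_N$ and $D=F$. Starting again from $t_j$, we apply \eqref{eq:low} at time $s+\delta_N$ with radius $r-2R_N$.

For a given $q$ there are at most $Cq^4$ such intervals. By \eqref{eq:choices}, the exceptional probabilities are summable over these intervals and over $q$. Together with Lemma~\ref{lem:confined}, \eqref{eq:kernel} and \eqref{eq:lip}, this shows that a.s., for every $t$, as $r\to0$,
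\begin{align*}
 |S_t^r\cap F|&\leq\kappa(r)\bigl(X_{t_j}(F^{2R_j})+o(1)\bigr),\\
 |S_t^r|&\geq\Lambda\bigl(\kappa(r)p_{\delta_j},X_{t_j}\bigr)-o(\kappa(r))
 =\kappa(r)\bigl(\bk{X_{t_j}}-\Theta_j(t,\kappa(r))-o(1)\bigr).
\end{align*}

Let $\nu_r=\kappa(r)^{-1}\indi_{S_t^r}(y)\,\dd y$. Since $X_{t_j}\to X_{t-}$, the first line gives $\limsup_r\nu_r(F)\leq X_{t-}(F)$. This holds for all $F\in\mathcal C$, and hence for all closed sets, which are decreasing intersections of members of $\mathcal C$. By Proposition~\ref{prop:thick} and \eqref{eq:choices}, the second line gives $\liminf_r\bk{\nu_r}\geq\bk{X_{t-}}$. The portmanteau theorem concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:packing}: packing measure in the critical dimension}\label{sec:packing}

In this section $d=2/\beta$, so that $\kappa(r)\asymp(\log1/r)^{-d/2}$. None of the almost sure events below depends on $g$ or $V$.

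\subsection{Upper bound estimates}

Suppose that $\int_1^\infty g(u)u^{-1-d/2}\,\dd u<\infty$, and consider a family of disjoint balls centred in $S_t$. Those with radius in $(e^{-2^{k+1}},e^{-2^k}]$ are contained in the neighbourhood of $S_t$ of width $2e^{-2^k}$. By Theorem~\ref{th:dicho}(b), for $k$ large (depending on $t$), their contribution to $\sum_i\phi(r_i)$ is at most
\[
 C\,g(2^{k+1})\,2^{-kd/2}\leq C\int_{2^{k+1}}^{2^{k+2}}g(u)\,u^{-1-d/2}\,\dd u .
\]
These bounds are summable in $k$. Hence $P^\phi_0(S_t)=0$, and so $\Pc^\phi(S_t)=0$.

\subsection{Lower bound estimates}

We will place balls next to the holes of $S_t$, treating the sizes of the holes in blocks. Set
\[
 n_j=8^j,\qquad r_j=\delta_{n_j},\qquad\rho_j=R_{n_j},\qquad\tau_j=t_{n_j},\qquad\ell(y)=\dist(y,S_t).
\]
The $j$-th block consists of the holes of size between $r_j^2$ and $r_j$. To apply the estimates of Section~\ref{sec:prelim}, we must locate these holes before time $t$. We therefore introduce
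\[
 B_j=\bigcup_{n=n_j}^{3n_j}\ \bigcup_{\substack{Q\in\Dc_n\\ Q\text{ light for }X_{\tau_{j+1}}}}Q^{8\sqrt d\,\delta_n},
 \qquad
 E_{i,j}=B_i\cup\dots\cup B_{j-1},
\]
with $E_{i,i}=\emptyset$. Note that $E_{i,j}$ is $\Fc_{\tau_j}$-measurable. The times $\tau_i$, $i\leq j+1$, are determined by the dyadic interval of length $r_{j+1}$ containing $t$, for which there are at most $C2^{8n_j}$ choices. For large $j$,
\begin{equation}\label{eq:sizes}
 4\rho_{j+1}=32\,n_j\,2^{-4n_j}<\delta_{3n_j},\qquad 2r_j\leq\rho_j,\qquad 4\rho_{j+1}\leq\rho_j .
\end{equation}

\begin{lemma}\label{lem:holes}
Almost surely, for all large $j$ and all $t$, if $r_j^2\leq\ell(y)<r_j$, then $\overline B(y,2\ell(y))\subset B_j$.
\end{lemma}

\begin{proof}
Let $n\in[n_j,3n_j]$ and suppose that $Q\in\Dc_n$ is not light for $X_{\tau_{j+1}}$. There are at most $L2^{3n_jd}$ such cubes for each $n$. By (P1) and (P2), the conditional probability that no cluster born in $Q$ at time $\tau_{j+1}$ reaches the age $2r_{j+1}$ is at most
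\[
 \exp\bigl(-|Q|\,(2\beta r_{j+1})^{-d/2}\bigr)\leq\exp\bigl(-c\,2^{n_jd}\bigr).
\]
This is summable over $Q$, $n$, $\tau_{j+1}$ and $j$. Hence a.s., for large $j$, each such cube contains the root of a cluster that is alive at time $t$. By Lemma~\ref{lem:confined} and \eqref{eq:sizes}, it then satisfies $\dist(Q,S_t)\leq\rho_{j+1}<\delta_n$.

Now let $r_j^2\leq\ell(y)<r_j$, and define $n$ by $2\sqrt d\,\delta_n\leq\ell(y)<4\sqrt d\,\delta_n$. For large $j$, we have $n\in[n_j,3n_j]$. The cube $Q\in\Dc_n$ containing $y$ satisfies $\dist(Q,S_t)\geq\sqrt d\,\delta_n$, so it is light. Finally, $\overline B(y,2\ell(y))\subset Q^{8\sqrt d\,\delta_n}$.
\end{proof}

The next lemma is the main step. It shows that the holes of all small sizes, taken together, have little mass in their vicinity.

\begin{lemma}\label{lem:badmass}
Almost surely, for every $t$,
\[
 \lim_{i\to\infty}\ \sup_{j\geq i}X_{\tau_j}\bigl(E_{i,j}^{4\rho_j}\bigr)=0 .
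\]
\end{lemma}

\begin{proof}
Write $D_{i,j}=E_{i,j}^{4\rho_j}$ and $\theta=\tau_{j+1}-\tau_j\in[r_j/2,2r_j]$. For a finite measure $\nu$, define
\[
 c_j(\nu)=\indi_{\{\bk\nu\leq\theta^{1/2}\}}\Bigl(\bk\nu-\sum_{n=n_j}^{3n_j}\sum_{Q\in\Dc_n}\nu(Q^*)\,\indi_{\{Q\text{ is light for }\nu\}}\Bigr)_+ .
\]
Consider the clusters $(x_l,\Xc^l)$ born at time $\tau_j$. We claim that, for large $j$, if they are all $n_j$-confined, then
\begin{equation}\label{eq:goodsum}
 X_{\tau_{j+1}}\bigl(\R^d\setminus D_{i,j+1}\bigr)\geq\sum_{l:\,x_l\notin D_{i,j}}c_j(\Xc^l_\theta).
\end{equation}
Indeed, $D_{i,j+1}=E_{i,j}^{4\rho_{j+1}}\cup B_j^{4\rho_{j+1}}$. A confined cluster with $x_l\notin D_{i,j}$ stays at distance at least $3\rho_j$ from $E_{i,j}$, so it does not charge the first set. By \eqref{eq:sizes}, the second set is covered by the sets $Q^*$, where $Q\in\Dc_n$ is light for $X_{\tau_{j+1}}$ and $n\in[n_j,3n_j]$. Each such cube is also light for $\Xc^l_\theta\leq X_{\tau_{j+1}}$. This proves \eqref{eq:goodsum}.

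For $n\geq n_j$ we have $\theta/\delta_n^2\geq2^{n_j-1}$. Hence (P2), \eqref{eq:heavy} and Lemma~\ref{lem:pde}(ii) give
\[
 1\geq\N_x[c_j(\Xc_\theta)]\geq1-e\,\theta^{1/2}-Cn_j\cdot n_j^{-3/2}\geq1-Cn_j^{-1/2}.
\]
The set $D_{i,j}$ is $\Fc_{\tau_j}$-measurable, so we can apply \eqref{eq:bernstein} to the right-hand side of \eqref{eq:goodsum}, conditionally on $\Fc_{\tau_j}$. We take $b=\theta^{1/2}$, $m=L$ and $x=\theta^{1/5}$. The exceptional probability is at most $2\exp(-c\,2^{n_j/10})$, which is summable over $i\leq j$, over the choices of times and over $j$. With Lemma~\ref{lem:confined}, it follows that a.s., for all large $j$, all $i\leq j$ and all $t$,
\[
 X_{\tau_{j+1}}\bigl(\R^d\setminus D_{i,j+1}\bigr)\geq X_{\tau_j}\bigl(\R^d\setminus D_{i,j}\bigr)-Cn_j^{-1/2}.
\]
We iterate this inequality from $D_{i,i}=\emptyset$. For large $i$ and all $j\geq i$, we get
\[
 X_{\tau_j}(D_{i,j})\leq\bk{X_{\tau_j}}-\bk{X_{\tau_i}}+Cn_i^{-1/2}.
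\]
Both masses tend to $\bk{X_{t-}}$, which proves the lemma.
\end{proof}

We now pass from mass to volume.

\begin{lemma}\label{lem:badvol}
Almost surely, for every $t$,
\[
 \lim_{i\to\infty}\ \sup_{j\geq i}\ \frac{\bigl|S_t^{r_j}\cap E_{i,j}^{3r_j}\bigr|}{\kappa(r_j)}=0 .
\]
\end{lemma}

\begin{proof}
Let $s$ be the largest multiple of $\delta_{4n_j}$ not exceeding $t$. For large $j$ we have $R_{4n_j}\leq r_j$, so $S_t^{r_j}\subset S_s^{2r_j}$ by \eqref{eq:sandwich}. Apply \eqref{eq:up} at level $n_j$, starting from time $\tau_j$, with $\theta=s-\tau_j\in[r_j,2r_j]$, radius $2r_j$ and $D=E_{i,j}^{3r_j}$. By \eqref{eq:wscale} and Lemma~\ref{lem:pde}(i),
\[
 \bar w=M\bigl(\theta/4r_j^2\bigr)\asymp n_j^{-d/2}\asymp\kappa(r_j).
\]
The exceptional probability is thus at most $3\exp(-c\,n_j^{-C}2^{n_jd/2})$. It is summable over $i\leq j$, over the choices of times and over $j$. By \eqref{eq:sizes}, $D^{2\rho_j}\subset E_{i,j}^{4\rho_j}$. Hence a.s., for all large $j$, all $i\leq j$ and all $t$,
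\[
 \bigl|S_t^{r_j}\cap E_{i,j}^{3r_j}\bigr|\leq C\kappa(r_j)\bigl(X_{\tau_j}(E_{i,j}^{4\rho_j})+1/n_j\bigr).
\]
Lemma~\ref{lem:badmass} concludes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:packing}]
Suppose that $\int_1^\infty g(u)u^{-1-d/2}\,\dd u=\infty$. Since $g$ is non-decreasing, this implies
\begin{equation}\label{eq:series}
 \sum_jg(\log 1/r_j)\,\kappa(r_j)=\infty .
\end{equation}
We first show that $P_0^\phi(S_t\cap V')=\infty$ for every open set $V'$ that meets $S_t$.

By (P4), there is an open ball $O$ with $\overline O\subset V'$, $X_{t-}(O)>0$ and $X_{t-}(\partial O)=0$. For $j\geq i$, set
\[
 G_j=\bigl\{y\in O:\ r_j^2\leq\ell(y)<r_j\bigr\}\setminus E_{i,j}^{3r_j}.
\]
We have $\kappa(r_j^2)=2^{-d/2}\kappa(r_j)$, so Theorem~\ref{th:dicho}(b) gives
\[
 \bigl|\{y\in O:\ r_j^2\leq\ell(y)<r_j\}\bigr|\sim(1-2^{-d/2})\,X_{t-}(O)\,\kappa(r_j).
\]
Since $d\geq2$, Lemma~\ref{lem:badvol} shows that for all large $i$,
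\begin{equation}\label{eq:Gj}
 |G_j|\geq\tfrac14X_{t-}(O)\,\kappa(r_j)\qquad\text{for every }j\geq i .
\end{equation}

By Vitali's covering lemma, there is a finite set $Y_j\subset G_j$ such that the balls $\overline B(y,2\ell(y))$, $y\in Y_j$, are disjoint and their five-fold dilates cover $G_j$. In particular, $\sum_{y\in Y_j}\ell(y)^d\geq c|G_j|$. These balls are contained in $B_j$ by Lemma~\ref{lem:holes}, and they avoid $E_{i,j}$ by the definition of $G_j$. Hence balls coming from different indices $j\geq i$ are also disjoint.

For $y\in Y_j$, let $x(y)$ be a point of $S_t$ at distance $\ell(y)$ from $y$. It belongs to $V'$ if $i$ is large. The balls $\overline B(x(y),\ell(y))\subset\overline B(y,2\ell(y))$ are disjoint, are centred in $S_t\cap V'$ and have radii less than $r_i$. By \eqref{eq:Gj} and \eqref{eq:series},
\[
 \sum_{j\geq i}\sum_{y\in Y_j}\phi(\ell(y))\geq c\,X_{t-}(O)\sum_{j\geq i}g(\log 1/r_j)\,\kappa(r_j)=\infty .
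\]
As $i$ is arbitrarily large, $P_0^\phi(S_t\cap V')=\infty$.

We finish with the usual category argument. The set $S_t\cap V$ is non-empty and locally compact. If it is covered by countably many sets $A_l$, then by Baire's theorem some $\overline{A_l}$ contains $S_t\cap V'$ for an open set $V'$ that meets $S_t$. A finite family of disjoint closed balls stays disjoint when the centres are moved slightly, so $P_0^\phi(A_l)=P_0^\phi(\overline{A_l})=\infty$. Therefore $\Pc^\phi(S_t\cap V)=\infty$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:pde}}\label{sec:app}

We first show that a weak killing term does not affect the Gaussian profile.

\begin{lemma}\label{lem:linear}
Let $z\geq0$ be a mild solution of $\partial_tz=\Delta z-Wz$ on $[1,\infty)\times\R^d$, with $0<\int(1+|x|^2)z(1,x)\,\dd x<\infty$. Suppose that $W\geq0$ is bounded and that $t\|W(t)\|_\infty\to0$. Then $m(t)=\|z(t)\|_1$ is positive and slowly varying, and $\|z(t)/m(t)-p_t\|_1\to0$.
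\end{lemma}

\begin{proof}
We have $0\leq-m'\leq\|W\|_\infty m$. Hence $m$ is positive and slowly varying, and $m(s)\leq C(t/s)^{1/2}m(t)$ for $1\leq s\leq t$. It follows that
\begin{equation}\label{eq:moment}
 \int|x|^2z(t,x)\,\dd x\leq C+2d\int_1^tm(s)\,\dd s\leq C\,t\,m(t).
\end{equation}
The first inequality does not use the decay of $W$.

Fix $K\geq2$ and put $s=t/K$. The function $P_{t-s}z(s)-z(t)$ is non-negative, and its integral is $m(s)-m(t)=o(m(t))$. By \eqref{eq:moment} and the Cauchy--Schwarz inequality,
\[
 \|P_{t-s}z(s)-m(s)p_{t-s}\|_1\leq Ct^{-1/2}\int|x|\,z(s,x)\,\dd x\leq CK^{-1/2}m(s).
\]
Also, $\|p_{t-s}-p_t\|_1\leq C/K$. Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pde}]
Let $u$ be either $w$ or the solution $U_t\indi_{Q_0}$, where $Q_0=[0,1)^d$. In both cases, $u$ solves \eqref{eq:pde} for $t\geq1$, and $u(1)$ is bounded with Gaussian decay; for $w$ this follows from (P2) and (P3). Write $M_u(t)=\|u(t)\|_1$. For $t\geq2$, the inequality $u(t)\leq P_{t/2}u(t/2)$ gives
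\begin{equation}\label{eq:sup}
 \|u(t)\|_\infty\leq Ct^{-d/2}M_u(t/2).
\end{equation}

If $d>2/\beta$, then $W=u^\beta$ satisfies $\|W(t)\|_\infty\leq Ct^{-d\beta/2}$, which is integrable at infinity. Hence $M_u$ has a positive limit and Lemma~\ref{lem:linear} applies. This proves (i) in that case.

Suppose now that $d=2/\beta$. We first check that the non-increasing function $M_u$ tends to zero. Otherwise, the first inequality in \eqref{eq:moment} shows that the mass of $u(t)$ in $B(0,C\sqrt t)$ is bounded below. Hölder's inequality then gives $-M_u'=\int u^\gamma\geq c/t$, which is impossible. So by \eqref{eq:sup}, $t\|u(t)\|_\infty^\beta\to0$, and Lemma~\ref{lem:linear} applies with $W=u^\beta$. The functions
\[
 \tilde u_t(x)=t^{d/2}u(t,\sqrt t\,x)/M_u(t)
\]
therefore converge to $p_1$ in $L^1$, and they are uniformly bounded by \eqref{eq:sup}. With $c_*=\int p_1^\gamma=(4\pi)^{-1}\gamma^{-d/2}$, we obtain
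\[
 -M_u'(t)=\frac{M_u(t)^\gamma}{t}\int\tilde u_t^\gamma\sim\frac{c_*M_u(t)^\gamma}{t}.
\]
Thus $M_u(t)^{-\beta}\sim\beta c_*\log t$. Since $(\beta c_*)^{-1}=2\pi d\,\gamma^{d/2}$, this completes (i).

For (ii), take $u(t)=U_t\indi_{Q_0}$ and set
\[
 z(t,x)=\N_x\bigl[\Xc_t(Q_0^*)\,e^{-\Xc_t(Q_0)}\bigr].
\]
This is the derivative of $U_t(\indi_{Q_0}+\varepsilon\indi_{Q_0^*})(x)$ at $\varepsilon=0$. It solves $\partial_tz=\Delta z-\gamma u^\beta z$ with $z(0)=\indi_{Q_0^*}$. By Lemma~\ref{lem:linear}, with $m(t)=\|z(t)\|_1$, the functions $\tilde z_t(x)=t^{d/2}z(t,\sqrt t\,x)/m(t)$ converge to $p_1$ in $L^1$. Hence
\[
 -\frac{m'(t)}{m(t)}=\frac{\gamma M_u(t)^\beta}{t}\int\tilde u_t^\beta\,\tilde z_t\sim\frac{\gamma c_*M_u(t)^\beta}{t}\sim\frac{\gamma}{\beta}\cdot\frac1{t\log t}.
\]
As $\gamma/\beta=1+d/2\geq2$, we deduce that $m(t)\leq C(\log t)^{-3/2}$ for $t\geq3$.

Finally, let $Q=\delta_n(q+Q_0)$ with $q\in\Z^d$. The indicator that $Q$ is light for $\nu$ is at most $e^{1-\nu(Q)/|Q|}$. By \eqref{eq:scaling}, with $2/\beta=d$ and $T=\theta/\delta_n^2$,
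\[
 \N_x\bigl[\Xc_\theta(Q^*)\,e^{-\Xc_\theta(Q)/|Q|}\bigr]=z(T,x/\delta_n-q).
\]
We have $z(T)\leq P_1z(T-1)$, and the function $\sum_qp_1(\cdot-q)$ is bounded. The sum of the last display over $q$ is therefore at most $C\,m(T-1)\leq C(\log T)^{-3/2}$.
\end{proof}

\end{document}
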